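# Two-spheres in five-manifolds without the Whitney trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosanović, Schneiderman and Teichner classified the embedded 2-spheres in a homotopy class of an oriented 5-manifold, up to based and up to free isotopy. We give a short proof of both classifications that never cancels a pair of double points. Each double point of a generic homotopy is a finger move, and a finger move depends only on a sign and a group element. So the moves that realize the invariant also show that it is complete.

## 1. The theorem and its known proofs

Everything is smooth. Let $N$ be a connected oriented 5-manifold, not necessarily compact. If it has boundary, we work in its interior. Fix an embedding $U\colon S^2\to N$ and base points $e\in S^2$ and $U(e)\in N$. Put
$$G=\pi_1N,\qquad \mathbb A=\mathbb ZG/\langle 1,\ g+g^{-1}\rangle .$$
For a homotopy $H$ between embeddings, let $\mu(H)\in\mathbb A$ be Wall's self-intersection number of its track $S^2\times I\to N\times I$. Define
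$$\phi\colon\pi_3N\to\mathbb A,\qquad \phi(A)=\mu(A)+[\lambda(A,U)],$$
where $\mu(A)$ is computed in $N\times I$ and $\lambda$ is the equivariant intersection pairing of $N$.

Let $S\le G$ be the stabilizer of $[U]\in\pi_2N$. For $s\in S$, let $J_s$ be a self-homotopy of $U$ during which $e$ traces the loop $s$. A *knot* is a based embedding $S^2\to N$, and $\mathcal K$ is the set of based isotopy classes of knots.

**Theorem** ([KST, §§1.2–1.3]).

**(a)** *Finger moves define an action of $\mathbb A$ on $\mathcal K$, compatible with the actions of $G$. Its orbits are the based homotopy classes, and the stabilizer of $U$ is $\phi(\pi_3N)$. The map $R\mapsto[\mu(H)]$, for any based homotopy $H$ from $U$ to $R$, is a bijection*
$$\{\text{knots based homotopic to }U\}/\text{based isotopy}\ \longrightarrow\ \mathbb A/\phi(\pi_3N),$$
*with inverse $a\mapsto a\cdot U$.*

**(b)** *The formula ${}^sa=\mu(J_s)+sas^{-1}$ defines an affine action of $S$ on $\mathbb A/\phi(\pi_3N)$. The map $R\mapsto[\mu(H)]$, for any free homotopy $H$ from $U$ to $R$, is a bijection*
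$$\{\text{embeddings homotopic to }U\}/\text{isotopy}\ \longrightarrow\ \big(\mathbb A/\phi(\pi_3N)\big)/S .$$

**Known proofs.** The difficulty is injectivity. I know of three proofs, and each eliminates double points from a track.

1. The main proof in [KST, §2.4] moves paired double points to a common time and embeds a Whitney disc in that level. It then takes the standard neighbourhood of [M, Lemma 6.7] and performs a level-preserving Whitney move.
2. One can use the ordinary Whitney trick in $N\times I$, followed by Hudson's theorem that concordance implies isotopy in codimension at least three [H]. This is noted in [KST], and it is the route of Qiao's extension to surfaces of higher genus [Q].
3. One can specialize Dax's metastable theory [D], as in [KST, §4].

**What is new.** Only the proof is new. In [KST], finger moves give surjectivity and a separate construction gives injectivity. We show that the second construction is unnecessary, by proving directly that every based homotopy between knots satisfies
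$$[H_1]=\mu(H)\cdot[H_0]\quad\text{in }\mathcal K. \tag{1}$$
Opposite double points need no cancelling, because a finger move run backwards is the opposite finger move. There is no Whitney move, no framing of a Whitney disc, no rearrangement of double points in time, and no appeal to Hudson or Dax. We also prove that the action is well defined, which [KST, §2.3] leaves to a figure and the reader.

We use the jet and multijet transversality theorems, the implicit function theorem, and the extension of the motion of a point to an ambient isotopy. In §4 we also use the homotopy invariance of $\mu$ and $\lambda$ rel boundary [Wa, Ch. 5], which the statement of the theorem already presupposes.

**Credit.** Finger moves go back to Casson. Decomposing deformations into moves along arcs is familiar in dimension four; see [FQ, Ch. 1] and Gabai's treatment of loops of arcs [Ga, §3]. Lemma 3 is a form of Whitney's cusp [Wh]. The action of $\mathbb A$ and the bookkeeping in §4 come from [KST], but no result of that paper is assumed.

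## 2. Crossings and finger moves

The group $G$ acts on the universal cover $\tilde N$. A based map $f$ has a preferred lift $\tilde f$, and so does any homotopy starting at $f$. Identify $S^2\setminus\{e\}$ with $\mathbb R^2$.

### Crossings

A *crossing* of a homotopy $H$ is a triple $(x,y,t)$ with $x\ne y$ and $H_t(x)=H_t(y)$. We count $(x,y,t)$ and $(y,x,t)$ as one crossing.

By transversality, a based or free homotopy between embeddings can be perturbed rel ends to be *generic*. This means that every $H_t$ is an immersion, that there are finitely many crossings, at distinct times and not involving $e$, and that at each crossing
$$dH_t(T_xS^2)\oplus\mathbb R V\oplus dH_t(T_yS^2)=TN,\qquad V=\partial_tH_t(x)-\partial_tH_t(y). \tag{2}$$

The *label* of the crossing is $(\varepsilon,g)$, where $\varepsilon=\pm$ is the orientation sign of (2) and $\tilde H_t(x)=g\tilde H_t(y)$. Exchanging $x$ and $y$ changes the label to $(-\varepsilon,g^{-1})$. Crossings are the double points of the track, and by definition $\mu(H)=\sum\varepsilon g$.

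### Rods

We describe a finger move as a graph inside an embedded 3-ball. A *box* is a product $B=D\times L$, where $D\subset\mathbb R^2$ is a closed disc and $L$ is a compact interval with $0$ in its interior. A *rod* for a based map $f\colon S^2\to N$ is a map $b$ to $N$, defined near a box $B$, with $b(z,0)=f(z)$ and the following properties.

- **(R1)** The map $b$ is injective on $B$ and has rank 3 at each point of $B$.
- **(R2)** The equation $b(z,u)=f(w)$, for $(z,u)\in B$ and $w\in S^2$, has exactly one solution $(x,h,y)$ besides the trivial solutions $(z,0,z)$. There $b$ is transverse to $f$, and $y\neq e$.

We also require $(x,h)\in\operatorname{int}B$. By (R1), $y\notin D$. Call $h$ the *height* and $\{x\}\times[0,h]$ the *core*. The *label* of the rod is $(\varepsilon,g)$, where $\varepsilon$ is the sign of the intersection in (R2) and $\tilde b(x,h)=g\tilde f(y)$, for the lift $\tilde b$ extending $\tilde f$.

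A transverse solution of the equation in (R2) is locally unique and persists under deformation. Near a trivial solution at which $b$ has rank 3, the equation reads $b(z,u)=b(w,0)$, so it has only trivial solutions, also after a small deformation. Compactness therefore gives two facts.

- **Thinning.** If (R1) and (R2) hold with the core in place of $B$, then $b$ is a rod on every sufficiently thin box around the core.
- **Openness.** Let $(f_r,b_r)$ be a smooth family with $b_r(z,0)=f_r(z)$. Being a rod on a fixed box is an open condition on $r$. The solution $(x,h,y)$ varies smoothly, and the label is locally constant.

### Finger moves

For a function $\tau\colon D\to L$ supported in $\operatorname{int}D$, put
$$f_\tau(z)=b(z,\tau(z))\ \text{ for }z\in D,\qquad f_\tau=f\ \text{ elsewhere}.$$
If $f$ embeds $S^2\setminus\operatorname{int}D$, then (R1) and (R2) give
$$f_\tau\text{ is an embedding}\iff\tau(x)\ne h. \tag{3}$$

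Suppose that $f$ is a knot and $h>0$. The *finger move* along $b$ replaces $f$ by $f_\tau$, where $\tau(x)>h$. These functions $\tau$ form a convex set, so $[f_\tau]\in\mathcal K$ is independent of $\tau$. It is therefore unchanged by thinning the box. By openness, it is locally constant in families $(f_r,b_r)$.

The homotopy $t\mapsto f_{t\tau}$ is generic. It has exactly one crossing, whose label is that of the rod.

## 3. Proof of formula (1)

**Lemma 1.** *(i) Finger moves with the same label, applied to based isotopic knots, give based isotopic knots.*

*(ii) Every knot admits a finger move with any given label. For two given labels, the rods can be chosen disjoint.*

*Proof.* (i) Let $f_r$, $r\in I$, be a based isotopy. Let $b_0,b_1$ be rods for $f_0,f_1$ with label $(\varepsilon,g)$. Rescale $u$ so that their nontrivial solutions are $(x_i,1,y_i)$. Choose paths $x_r,y_r$ in $\mathbb R^2$ with $x_r\neq y_r$, and take all these data constant for $r$ near $0$ and $1$. We construct $b(z,u,r)=b_r(z,u)$ near the square
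$$Q=\{(x_r,u,r):u,r\in I\}\subset\mathbb R^2\times\mathbb R\times I .$$

Near the sides $r=0,1$, use $b_0$ and $b_1$. Near the other two sides we require:

- at $u=0$, that $b_r(z,0)=f_r(z)$ and that $\partial_ub_r(x_r,0)$ is not tangent to $f_r$;
- at $u=1$, that $b_r(x_r,1)=f_r(y_r)$ is a transverse intersection of sign $\varepsilon$.

The allowed derivatives form the connected sets $\mathbb R^5\setminus\mathbb R^2$ and $GL_3^+(\mathbb R)\times\operatorname{Hom}(\mathbb R^3,\mathbb R^2)$. So we can join the derivatives of $b_0$ to those of $b_1$ through allowed ones. Realize these derivatives in charts and patch by a partition of unity in $r$. Patching preserves prescribed values and first derivatives.

Now $b$ is defined near $\partial Q$. Both rods have group element $g$, so $b$ lifts to $\tilde N$, using $\tilde f_r$ along $u=0$ and $g\tilde f_r$ along $u=1$. Since $\tilde N$ is simply connected, $b$ extends to a neighbourhood of $Q$.

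Conditions (R1) and (R2) can fail on a core in only three ways:

| Failure | Parameters | Codimension |
|---|---|---|
| $db_r$ has rank $<3$ at $(x_r,u)$ | 2 | 3 |
| $b_r(x_r,u)=b_r(x_r,u')$ with $u\ne u'$ | 3 | 5 |
| $b_r(x_r,u)=f_r(w)$ with $0<u<1$ | 4 | 5 |

No failure involves only points of $Q$ near $\partial Q$. Indeed, $b_0$ and $b_1$ are rods, and the two ends of each core map to distinct points, where $b_r$ has rank 3 and the core is not tangent to $f_r$. By transversality, a small perturbation of $b$, fixed near $\partial Q$, therefore removes all failures.

By thinning, each $b_r$ is now a rod for $f_r$. The class of its finger move is locally constant in $r$, hence constant.

(ii) Do the same without the parameter $r$. Choose $x\ne y$ and define $b$ near $(x,0)$ and $(x,1)$ as above. Extend it along a path in $\tilde N$ from $\tilde f(x)$ to $g\tilde f(y)$, then perturb and thin. For two rods, start with four distinct points. The images of the cores are generically disjoint, and then so are those of thin boxes. ∎

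Thus each label defines a map $T_{\varepsilon,g}\colon\mathcal K\to\mathcal K$. The next observation replaces the Whitney trick.

**Lemma 2.** *If a generic based homotopy $H$ between knots has exactly one crossing, with label $(\varepsilon,g)$, then $[H_1]=T_{\varepsilon,g}[H_0]$.*

*Proof.* Let the crossing be $(x,y,t_0)$, with $V$ as in (2). In a chart at the double point, put
$$b_t(z,u)=H_t(z)+uV\qquad(z\text{ near }x).$$
By (2) and thinning, $b_{t_0}$ is a rod for $H_{t_0}$ on a small box, with height $0$ and label $(\varepsilon,g)$. By openness, $b_t$ is a rod for $H_t$ with the same label when $t$ is near $t_0$. Its nontrivial solution satisfies
$$H_t(x_t)+h_tV=H_t(y_t).$$
Differentiating at $t_0$, modulo the two tangent planes, gives $V+\dot hV=0$. Hence $\dot h=-1$.

Fix $\tau\ge0$ with $\tau(x)>0$. For small $\delta>0$ we have $\tau(x_t)>h_t$ whenever $|t-t_0|\le\delta$. By (3), the maps $(H_t)_\tau$ form an isotopy over this interval.

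At $t=t_0-\delta$ the height is positive, so $(H_t)_\tau$ represents $T_{\varepsilon,g}[H_t]=T_{\varepsilon,g}[H_0]$. At $t=t_0+\delta$ the height is negative, so scaling $\tau$ down to $0$ is an isotopy, by (3). There $(H_t)_\tau$ represents $[H_t]=[H_1]$. ∎

**Lemma 3.** *Every knot $f$ has a generic based self-homotopy with exactly one crossing, whose group element is $1$.*

*Proof.* Choose coordinates $(p,q)\in\mathbb R^2$ on a small open disc missing $e$. Choose a chart $\mathbb R^3\times\mathbb C$ of $N$, meeting the knot only in this disc, in which $f(p,q)=(q,p^2,pq,p)$. This is possible because the model surface is a graph over a plane.

Let $\chi\colon[0,\infty)\to[0,1]$ be nonincreasing and compactly supported, with $\chi(0)=1$, $\chi(1)=\frac12$ and $c=\chi'(1)<0$. For $0\le\theta\le2\pi$, put
$$K_\theta(p,q)=(q,\ p^2,\ pq,\ pm),\qquad m=1+(e^{i\theta}-1)\,\chi(p^2+q^2),$$
and extend by $f$. Each $K_\theta$ is an immersion. The first three coordinates show this away from the origin, and at the origin $m\neq0$.

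Two distinct points with the same image must be $(\pm p,0)$ with $m=0$. This forces $\theta=\pi$ and $p^2=1$. The five vectors in (2) are then
$$(0,\pm2,0,-4c),\qquad(1,0,\pm1,0),\qquad(0,0,0,-i),$$
which are independent over $\mathbb R$. The group element is $1$ because the moving disc stays in the chart. ∎

**Proposition 4.** *Setting $g\cdot[f]=T_{+,g}[f]$ defines an action of the abelian group $\mathbb A$ on $\mathcal K$, and (1) holds.*

*Proof.* We check four relations.

1. *The maps $T$ commute.* Choose disjoint rods. Each remains a rod, with the same label, after the move along the other. Both orders give the same knot.
2. *$T_{-\varepsilon,g}T_{\varepsilon,g}=\mathrm{id}$.* Run the homotopy $f_{t\tau}$ of a finger move backwards. Its crossing now has label $(-\varepsilon,g)$. Apply Lemma 2.
3. *$T_{\varepsilon,g}=T_{-\varepsilon,g^{-1}}$.* Apply Lemma 2 to $f_{t\tau}$ with $x$ and $y$ exchanged.
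4. *$T_{\pm,1}=\mathrm{id}$.* Lemmas 2 and 3 give this for one sign, and relation 2 gives the other.

Relations 1 and 2 give an action of the additive group $\mathbb ZG$ in which $\varepsilon g$ acts by $T_{\varepsilon,g}$. By relations 3 and 4 it descends to $\mathbb A$. To get (1), cut a generic homotopy into pieces with at most one crossing each and apply Lemma 2. ∎

This is the geometric action of [KST], which tubes a knot to its meridian sphere along $g$. Indeed, sweeping across the solid tube and the meridian ball is a homotopy with one crossing, labelled $(\pm,g)$, so Lemma 2 applies. We orient the meridian so that the sign is $+$.

## 4. Proof of the theorem

**Lemma 5.** *The values of $\mu$ on based self-homotopies of $U$ are exactly the elements of $\phi(\pi_3N)$.*

*Proof.* A based self-homotopy agrees with the constant one on $S^2\times\partial I\cup\{e\}\times I$, whose complement is an open 3-cell. Up to homotopy rel this subcomplex, it is obtained from the constant one by adding some $A\in\pi_3N$ in that cell, and every $A$ occurs.

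Its track is thus homotopic rel boundary to a connected sum of $U\times I$ with a generic representative of $A$ in $N\times I$. Form the sum along an arc whose interior misses both. Since $U\times I$ is embedded, the double points are those of $A$ together with the intersections of $A$ and $U\times I$. They contribute $\mu(A)+[\lambda(A,U)]=\phi(A)$. ∎

**Proof of (a).** Concatenating finger moves gives, for each knot $f$ and each $a\in\mathbb A$, a based homotopy from $f$ to $a\cdot f$ with $\mu=a$. Together with (1), this shows that the orbits are the based homotopy classes. It also shows that $a$ fixes the class of $U$ exactly when $a=\mu(J)$ for some based self-homotopy $J$ of $U$.

By Lemma 5, the stabilizer is $\phi(\pi_3N)$. So $a\mapsto a\cdot U$ is a bijection from $\mathbb A/\phi(\pi_3N)$ onto the orbit. By (1), its inverse is $R\mapsto[\mu(H)]$.

Finally, $s\in G$ acts on $\mathcal K$ by dragging the base point. This is composition with an orientation-preserving based diffeomorphism $\Psi_s$ of $N$ that induces $g\mapsto sgs^{-1}$. It takes rods to rods and conjugates their group elements. Hence $\Psi_s(a\cdot[f])=(sas^{-1})\cdot\Psi_s[f]$, which is the asserted compatibility. ∎

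**Proof of (b).** Let $H$ be a generic free homotopy from $U$ to $R$. Choose an ambient isotopy $\Phi_t$ with $\Phi_0=\mathrm{id}$ and $\Phi_t(U(e))=H_t(e)$. Then $\Phi_t^{-1}H_t$ is a based homotopy with the same labelled crossings. By (1),
$$R\ \text{ is isotopic to }\ \mu(H)\cdot U. \tag{4}$$

Let $\Gamma=\pi_1(\operatorname{Map}(S^2,N),U)$. Evaluation at $e$ maps $\Gamma$ onto $S$. If $J\in\Gamma$ maps to $s$, its lift ends at $s\tilde U$, so concatenation gives
$$\mu(JH)=\mu(J)+s\,\mu(H)\,s^{-1}. \tag{5}$$
Thus $J*a=\mu(J)+sas^{-1}$ is an affine action of $\Gamma$ on $\mathbb A$.

By homotopy extension, the kernel of $\Gamma\to S$ consists of the classes of based self-homotopies. By Lemma 5, this kernel acts by exactly the translations in $\phi(\pi_3N)$. Hence $S$ acts on $\mathbb A/\phi(\pi_3N)$ by the stated formula, independently of the choices of $J_s$, and the orbit set is $\mathbb A/\Gamma$.

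Up to homotopy rel ends, the homotopies from $U$ to $R$ are exactly the $JH$ with $J\in\Gamma$. By (5), their values of $\mu$ fill out exactly one $\Gamma$-orbit. Appending an isotopy does not change $\mu$, so this orbit depends only on the isotopy class of $R$. The map in (b) is therefore well defined.

It is surjective, since $a\cdot U$ maps to the orbit of $a$. It is injective, since by (4) every $R$ that maps to the orbit of $a$ is isotopic to $a\cdot U$. ∎
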